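\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pb}[2]{\{#1\stackrel{\otimes}{,}#2\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact Yangian algebra of the non-local charges\\
in the $O(N)$ WZNW model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth cutoff for the generating function of the non-local
charges of the $O(N)$ WZNW model, in which the spectral parameter runs to
infinity at the ends of the integration range. Its canonical Poisson brackets
close exactly on the rational Yang--Baxter algebra, for every value of the
Wess--Zumino coupling. This gives a cubic algebra in closed form which obeys
the Jacobi identity. The spectral variable of this algebra contains a
logarithm. We prove that the Wess--Zumino term rules out every boundary
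prescription given by power series. The construction also yields an ultralocal
lattice algebra, and it extends to symmetric-space sigma models and to affine
Gaudin models.
\end{abstract}

\section{Introduction}

The non-local charges of two-dimensional sigma models \cite{LP,BIZZ} are the
classical precursors of Yangian generators \cite{Dr}. When the Poisson brackets
of the Lax matrix contain only $\delta(x-y)$, the monodromy matrix which
generates such charges obeys Sklyanin's quadratic algebra \cite{FT}. In sigma
models there are also Schwinger terms $\delta'(x-y)$, and these make the
brackets of the charges depend on how the integrals are cut off \cite{VEM}.

Following the treatment of the $O(N)$ sigma model in ref.~\cite{AABZ}, Saltini
and Zadra \cite{SZ} studied the Wess--Zumino--Novikov--Witten (WZNW) model.
They proposed a cubic algebra at the critical point and computed the first
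brackets beyond it, without finding a general formula. Their main conclusion
was that the Jacobi identity fails for every value of the Wess--Zumino coupling
$\alpha$, so that the expected Yangian is not obtained.

Several ways of handling the Schwinger terms are known. Maillet's symmetric
splitting \cite{Ma} has to be carried out afresh for each multiple bracket, and
its $r$-matrix does not solve the classical Yang--Baxter equation. For the
chiral model without Wess--Zumino term, Duncan, Nicolai and Niedermaier
\cite{DNN} proposed a rule for the contact terms which retains Sklyanin's form
(see the account in ref.~\cite{BKL}). Bazhanov, Kotousov and Lukyanov
\cite{BKL} reached that form in an $SU(2)$ system as the classical limit of a
quantum algebra, and checked the identification with a monodromy matrix to
fifth order. The ambiguity specific to the Wess--Zumino term was left open in
ref.~\cite{EHMM}. Serre relations for the two lowest charges, with a chosen
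order of limits, were established in refs.~\cite{McK,ISST} and recently for a
wide class of current algebras in ref.~\cite{BFGT}.

Our aim is to obtain the whole algebra without any rule for contact terms. We
approximate the monodromy matrix by smooth functionals of the currents, whose
canonical brackets are unambiguous, and we show that these brackets obey
Sklyanin's relation \emph{exactly, before the cutoff is removed}. All multiple
brackets then converge together and the Jacobi identity holds, at and beyond
criticality. The spectral variable is a function $u(z)=z-2\alpha\log z+\cdots$
of the Lax parameter $z$. We also prove that, for $\alpha\neq0$, no boundary
prescription given by power series satisfies the Jacobi identity. The violation
found in ref.~\cite{SZ} is thus an instance of a general obstruction, which our
cutoff avoids by producing the logarithm.

The cutoff uses a spectral parameter which depends on position. The closest
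precedent is the work of Korotkin and Samtleben \cite{KS} on dimensionally
reduced gravity, where such a dependence is imposed by the dilaton and removes
the ambiguity of the brackets. Running spectral parameters also occur in models
with time-dependent couplings \cite{HLT,KSWY}, where a resulting extra term in
the Lax bracket has been computed \cite{Pa}. In the present paper the model is
left unchanged and the running serves only as a regulator. The variable $u$ is
the primitive of the one-form of four-dimensional Chern--Simons theory
\cite{CY}, and a logarithmic variable of this kind is familiar from Kondo
defects \cite{GLW}.

Section 2 recalls the current algebra and its Lax form. The charges and the
cutoff are defined in section 3, and their algebra is derived in section 4.
Section 5 deals with the lattice and with other models. The Jacobi identity is
the subject of section 6, and section 7 contains some comments.

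\section{Current algebra and Lax matrix}

We consider the left sector of the model. The coupling $\alpha$ is any real
number, and the critical points are $\alpha=\pm1$. Let
$\mathfrak g=so(N)$, $N\ge3$, with invariant form
$\langle X,Y\rangle=\frac12\tr XY$, dual bases $e_a,e^a$ and Casimir tensor
\begin{equation}
C=\sum_a e^a\otimes e_a ,\qquad
C_{ij,kl}=\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}.
\end{equation}
In terms of the product of ref.~\cite{AABZ},
\begin{equation}
(A\circ B)_{ij,kl}=A_{ik}B_{jl}-A_{il}B_{jk}+A_{jl}B_{ik}-A_{jk}B_{il},
\end{equation}
one has $I\circ I=-2C$, and $I\circ X=[C,X\otimes I]=-[C,I\otimes X]$ for
$X\in\mathfrak g$. The current algebra \cite{AF}, normalized as in
ref.~\cite{SZ}, then reads
\begin{align}
\pb{J_0(x)}{J_0(y)}&=[C,J_0\otimes I]\,\delta+2\alpha C\,\delta',\nonumber\\
\pb{J_0(x)}{J_1(y)}&=[C,J_1\otimes I]\,\delta+(1+\alpha^2)C\,\delta',
\label{curr}\\
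\pb{J_1(x)}{J_1(y)}&=[C,(2\alpha J_1-\alpha^2J_0)\otimes I]\,\delta
+2\alpha C\,\delta',\nonumber
\end{align}
where $\delta=\delta(x-y)$ and $\delta'=\partial_x\delta(x-y)$. The combination
$K=J_1-\alpha J_0$ satisfies
\begin{equation}
\pb{J_0(x)}{K(y)}=[C,K\otimes I]\,\delta+(1-\alpha^2)C\,\delta',\qquad
\pb{K(x)}{K(y)}=0 .
\label{K}
\end{equation}
In this normalization $K=(1-\alpha^2)\,\partial_xg\,g^{-1}$, where $g$ is the
group-valued field. The equations of motion are $\partial_tJ_0=\partial_xJ_1$
and $\partial_tJ_1-\partial_xJ_0=[J_0,J_1]$. They take the form
$\partial_tL-\partial_xM+[L,M]=0$ with
\begin{equation}
L(x,z)=-\frac{zJ_0+J_1}{z^2-1},\qquad M(x,z)=-\frac{zJ_1+J_0}{z^2-1}.
\label{lax}
\end{equation}

To find the bracket of $L$ we write $L=-\psi\,\Gamma$, where
$\Gamma=J_0/(z+\alpha)+K/(z+\alpha)^2$ and
\begin{equation}
\psi(z)=\frac{(z+\alpha)^2}{z^2-1},\qquad
\frac1{\psi(z)}=1-\frac{2\alpha}{z+\alpha}-\frac{1-\alpha^2}{(z+\alpha)^2}.
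\label{psi}
\end{equation}
The function $1/\psi$ is known as the twist function. Equations (\ref{curr})
and (\ref{K}) give
\begin{equation}
\pb{\Gamma(x,z)}{\Gamma(y,w)}=
\frac{[C,(\Gamma(w)-\Gamma(z))\otimes I]}{z-w}\,\delta
+\frac{\psi(z)^{-1}-\psi(w)^{-1}}{z-w}\,C\,\delta' .
\end{equation}
Multiplying by $\psi(z)\psi(w)$, we arrive at a bracket of Maillet's type
\cite{Ma},
\begin{align}
\{L_1(x,z),L_2(y,w)\}={}&\big([R_{12}(x;z,w),L_1(x,z)]
-[R_{21}(x;w,z),L_2(x,w)]\big)\,\delta\nonumber\\
&+\big(R_{12}(y;z,w)+R_{21}(x;w,z)\big)\,\delta' ,
\label{maillet}
\end{align}
with $R_{12}=\psi(w)C/(z-w)$. Subscripts on $L$, $R$ and later on $T$ label
tensor factors. We have allowed $R$ to depend on position through the fields,
as will be needed in section 5.

The construction below applies to any semisimple matrix Lie algebra and uses
only two properties.
\begin{itemize}
\item[(a)] $L(x,z)=\sum_\nu f_\nu(z)J_\nu(x)$ is a finite sum. The scalar
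functions $f_\nu$ are holomorphic at $z=\infty$ and vanish there, and the
brackets of the $J_\nu$ contain only $\delta$ and $\delta'$.
\item[(b)] Equation (\ref{maillet}) holds with
\begin{equation}
R_{12}(x;z,w)=\psi(w)\Big(\frac{C}{z-w}+S_{12}(x;z,w)\Big).
\label{R}
\end{equation}
Here $\psi$ is holomorphic at infinity and $\psi(\infty)=1$. The term $S$ is
smooth in $x$, is holomorphic in a fixed neighborhood of $z=w=\infty$, vanishes
at that point, and obeys $\partial_zS_{12}(x;z,w)=\partial_wS_{21}(x;w,z)$.
\end{itemize}
For the WZNW model $S=0$.

\section{Non-local charges and their cutoff}

Let the currents be smooth and integrable, and let $T(z)$ be the transport
matrix of the equation $\partial_xU=LU$ from $-\infty$ to $+\infty$. It is
conserved when the currents decay at infinity. In the WZNW model we put
\begin{equation}
Q=(T-I)(T+I)^{-1}=\sum_{n\ge0}\xi^{n+1}Q^{(n)},\qquad z=\alpha-\frac1{2\xi}.
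\label{cayley}
\end{equation}
Since $T$ is orthogonal, $Q$ is antisymmetric. Let $\partial^{-1}$ have the
kernel $\frac12{\rm sign}(x-y)$. The solution of the linear problem with
$U(+\infty)+U(-\infty)=2I$ satisfies $U=I+\partial^{-1}(LU)$, and
$Q=\frac12\int LU\,dx$. From $L=2\xi J_0-4\xi^2K+O(\xi^3)$ we get
\begin{equation}
Q^{(0)}=\int J_0\,dx,\qquad
Q^{(1)}=\int\big(2J_0\partial^{-1}J_0-2K\big)\,dx .
\end{equation}
At the critical points $K=0$ and $L=2\xi J_0$, so that the $Q^{(n)}$ are exactly
the chains $\int J_02\partial^{-1}(J_02\partial^{-1}(\cdots))$ of
ref.~\cite{SZ}.\footnote{The weight of $K$ in $Q^{(1)}$ is the one required by
conservation in the normalization (\ref{curr}). It differs from the weight
printed in ref.~\cite{SZ}. We therefore compare individual brackets with that
paper only at $\alpha=\pm1$.}

We now define the cutoff, assuming (a) and (b). Choose $\Lambda>0$ so large
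that $f_\nu$, $\psi$ and $S$ are holomorphic for $|z|,|w|\ge\Lambda$ and that
$|\psi-1|\le\frac12$ there. Let $\Pi$ be the half-plane $\re z>\Lambda$, and
let $u$ be a primitive of $1/\psi$ on $\Pi$. For $z\in\Pi$ consider the flow
\begin{equation}
\frac{dZ}{d\tau}=\psi(Z),\qquad Z(0)=z .
\label{flow}
\end{equation}
Because $\re\psi\ge\frac12$, the solution exists for all $\tau\ge0$, and
\begin{equation}
\re Z(\tau)\ge\re z+\tau/2,\qquad u(Z(\tau))=u(z)+\tau .
\label{shift}
\end{equation}
If $W(\tau)$ is the solution starting at $w\in\Pi$, then for every $\tau$
\begin{equation}
u(z)-u(w)=(Z-W)\int_0^1\frac{ds}{\psi(W+s(Z-W))}.
\end{equation}
The integral has positive real part and tends to $1$ as $\tau\to\infty$. For
$z\ne w$ it follows that $u(z)\neq u(w)$, that $Z(\tau)\ne W(\tau)$, and that
\begin{equation}
\lim_{\tau\to\infty}\big(Z(\tau)-W(\tau)\big)=u(z)-u(w).
\label{limit}
\end{equation}

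A \emph{profile} on a finite interval $(x_-,x_+)$ is a smooth function
$\kappa\ge0$ which equals $e^{1/d}$ when the distance $d$ to the nearer endpoint
is small enough. Its \emph{plateau} is the set where $\kappa=0$, which can be
made to contain any compact subinterval. We define
\begin{equation}
z(x)=Z(\kappa(x)),\qquad \ell(x,z)=L(x,z(x))\quad\mbox{for }x_-<x<x_+,
\end{equation}
and $\ell=0$ elsewhere. From now on $U(x,y)$ denotes the transport matrix of
$\ell$ from $y$ to $x$, and the cut-off generator is
\begin{equation}
T_\kappa(z)=U(x_+,x_-).
\end{equation}
It has the two properties that one asks of a regularization.

First, it is a smooth functional. Indeed $(\psi\partial_z)^kf_\nu=O(z^{-k-1})$,
so by (\ref{shift}) the $k$-th derivative of $f_\nu(Z(\tau))$ is
$O(\tau^{-k-1})$. Near an endpoint the $m$-th derivative of $\kappa$ is
$O(d^{-2m}\kappa)$. By the chain rule, the $n$-th derivative of $f_\nu(z(x))$
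is $O(d^{-2n}e^{-1/d})$. The coefficients of the currents in $\ell$ are
therefore smooth on the whole line and have compact support. Since
\begin{equation}
\delta T_\kappa=\int dx\,U(x_+,x)\,\delta\ell(x)\,U(x,x_-),
\label{var}
\end{equation}
the same is true of the functional derivatives of $T_\kappa$. They are ordinary
test functions for $\delta$ and $\delta'$, and the canonical brackets of the
$T_\kappa$ need no prescription.

Second, it converges to $T$. Let $m$ be a bound for the $|f_\nu|$ on $\Pi$, and
write $|J|=\sum_\nu\|J_\nu\|$. Duhamel's formula expresses $T_\kappa-T$ as the
integral of $\ell-L$ between two transport matrices. As $\ell=L$ on the
plateau,
\begin{equation}
\|T_\kappa(z)-T(z)\|\le 2m\,\exp\Big(m\int|J|\,dx\Big)
\int_{\kappa\neq0\ {\rm or}\ x\notin(x_-,x_+)}|J|\,dx .
\label{conv}
\end{equation}
Thus $T_\kappa\to T$, uniformly on $\Pi$, as the plateau exhausts the line. For
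currents supported in the plateau, $T_\kappa=T$.

\section{The algebra at and beyond the critical point}

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(a)} and {\rm(b)}. For every profile $\kappa$, every smooth field
configuration and all distinct $z,w\in\Pi$, the canonical Poisson bracket is
\begin{equation}
\pb{T_\kappa(z)}{T_\kappa(w)}
=\frac{[\,C,\;T_\kappa(z)\otimes T_\kappa(w)\,]}{u(z)-u(w)} .
\label{skl}
\end{equation}
\end{theorem}

\noindent{\it Proof.} Let the labels $1$ and $2$ refer to $z$ and $w$, and set
${\cal U}(x,y)=U_1(x,y)U_2(x,y)$. By (\ref{var}), the left-hand side is
\begin{equation}
\iint dx\,dy\;U_1(x_+,x)U_2(x_+,y)\,\{\ell_1(x),\ell_2(y)\}\,
U_1(x,x_-)U_2(y,x_-).
\label{double}
\end{equation}
The cutoff multiplies each bracket $\pb{J_\nu(x)}{J_{\nu'}(y)}$ by the smooth
function $f_\nu(z(x))f_{\nu'}(w(y))$. Inside the interval,
$\{\ell_1(x),\ell_2(y)\}$ is therefore given by (\ref{maillet}) with $z,w$
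replaced by $z(x),w(y)$. No pole is met near the diagonal, because
$z(x)\neq w(x)$.

For a smooth function $F$ of compact support,
\begin{equation}
\iint F\,\delta'\,dx\,dy=-\frac12\int(\partial_x-\partial_y)F\big|_{y=x}\,dx .
\label{dprime}
\end{equation}
Moreover $\partial_x\big(U(x_+,x)XU(x,x_-)\big)=U(x_+,x)[X,\ell]U(x,x_-)$ for
constant $X$. Hence (\ref{double}) equals
$\int{\cal U}(x_+,x)\,G\,{\cal U}(x,x_-)\,dx$, where $G$ is smooth and supported
in $[x_-,x_+]$. Inside the interval it is given by
\begin{align}
G={}&[R,\ell_1]-[\tilde R,\ell_2]-\tfrac12[R+\tilde R,\ell_1-\ell_2]\nonumber\\
&+\tfrac12\partial_x(R-\tilde R)
-\tfrac12(z'\partial_z-w'\partial_w)(R+\tilde R).
\end{align}
Here $R=R_{12}(x;z,w)$ and $\tilde R=R_{21}(x;w,z)$ are evaluated at
$z(x),w(x)$, primes denote $d/dx$, and $\partial_x$ acts on the first argument
only. Introduce $r=\frac12(R-\tilde R)$. The three commutators add up to
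$[r,\ell_1+\ell_2]$. Subtracting the total derivative of $r$ from the second
line, we find
\begin{equation}
G=[r,\ell_1+\ell_2]+\frac{dr}{dx}+D,\qquad
D=w'\,\partial_w\tilde R-z'\,\partial_zR .
\label{G}
\end{equation}
By (b), $\partial_zR=\psi(w)B$ and $\partial_w\tilde R=\psi(z)B$ with one and
the same tensor $B=\partial_zS_{12}-C/(z-w)^2$. Consequently
\begin{equation}
D=-\psi(z(x))\,\psi(w(x))\;B\;\frac{d}{dx}\big[u(z(x))-u(w(x))\big].
\end{equation}
This vanishes, since by (\ref{shift}) both values of $u$ are shifted by the same
amount $\kappa(x)$.

The integrand is now the derivative of
${\cal U}(x_+,x)\,r(x)\,{\cal U}(x,x_-)$, and
\begin{equation}
r(x)=\frac{\psi(z(x))+\psi(w(x))}{2\,(z(x)-w(x))}\,C
+\tfrac12\big(\psi(w(x))S_{12}-\psi(z(x))S_{21}\big).
\end{equation}
At both endpoints $\kappa\to\infty$, so that $\psi\to1$ and $S\to0$. By
(\ref{limit}), $r(x)$ tends to $C/(u(z)-u(w))$. The two boundary values of the
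integral give the commutator in (\ref{skl}). \hfill$\Box$

\medskip
Equation (\ref{skl}) is the Yangian Poisson algebra in Sklyanin's form. It is an
identity on the whole phase space, its right-hand side is a polynomial in the
same functionals, and its coefficients do not involve $\kappa$. It can therefore
be iterated. By (\ref{conv}), every multiple bracket of the $T_\kappa$ has a
limit as the cutoff is removed, and the limit is obtained by iterating
(\ref{skl}) with $T$ in place of $T_\kappa$.

For the WZNW model, integration of (\ref{psi}) gives
\begin{equation}
u(z)=z-2\alpha\log(z+\alpha)+\frac{1-\alpha^2}{z+\alpha}.
\label{u}
\end{equation}
Let us pass to the charges (\ref{cayley}), at points where $T+I$ is invertible.
We write $Q=Q(\xi)$, $Q'=Q(\mu)$, where $\mu$ corresponds to $w$, and use
\[
\delta Q=2(T+I)^{-1}\delta T\,(T+I)^{-1},\quad
2(T+I)^{-1}=I-Q,\quad 2T(T+I)^{-1}=I+Q .
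\]
A bracket $\{T_1,T_2\}=A\,[C,T_1T_2]$ with scalar $A$ becomes
$\pb{Q}{Q'}=\frac A4(X_--X_+)$, where
\[
X_\mp=\big((I\mp Q)\otimes(I\mp Q')\big)\,C\,
\big((I\pm Q)\otimes(I\pm Q')\big).
\]
Since $Q$ and $Q'$ are antisymmetric, the components of $C$ give
$X_\mp=-\frac12M_\mp\circ M_\mp$ with
$M_\mp=(I\mp Q)(I\pm Q')=(I-QQ')\mp(Q-Q')$. The $\circ$-product is symmetric,
and so
\begin{equation}
\pb{Q}{Q'}=\tfrac12A\;(I-QQ')\circ(Q-Q').
\label{cubicA}
\end{equation}
Theorem \ref{main} thus yields the cubic algebra for all $\alpha$:
\begin{equation}
\pb{Q(\xi)}{Q(\mu)}=
\frac{\big(I-Q(\xi)Q(\mu)\big)\circ\big(Q(\xi)-Q(\mu)\big)}
{\gamma(\xi)-\gamma(\mu)},
\label{cubic}
\end{equation}
where $\gamma$ equals $2u$ up to a constant,
\begin{equation}
\gamma(\xi)=-\frac1\xi-4\alpha\log\Big(4\alpha-\frac1\xi\Big)
-\frac{4(1-\alpha^2)\,\xi}{1-4\alpha\xi}.
\end{equation}
At the critical points the last term drops out. At $\alpha=0$ the logarithm
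drops out instead; one can then expand $T$ in powers of $1/u$ and read off the
usual relations between Yangian generators.

\section{Lattice algebra and other models}

Theorem \ref{main} holds on intervals of any length. Divide a segment, or a
circle, into $p$ cells. Choose a profile on each cell, and let $T^{[n]}(z)$ be
the cut-off generator of the $n$-th one. The functional derivatives belonging to
different cells have supports which meet at most at endpoints, where they vanish
to all orders. Hence
\begin{equation}
\pb{T^{[n]}(z)}{T^{[k]}(w)}=\delta_{nk}\,
\frac{[\,C,\;T^{[n]}(z)\otimes T^{[n]}(w)\,]}{u(z)-u(w)} .
\end{equation}
This is an ultralocal lattice algebra, realized exactly by functionals of the
continuum currents. By the Leibniz rule the product $T^{[p]}\cdots T^{[1]}$
obeys (\ref{skl}), and its traces are in involution. As the plateaus fill the
cells, the estimate (\ref{conv}) shows that each $T^{[n]}$ tends to the
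transport matrix of $L$ across its cell. The product then tends to the monodromy
matrix. In particular the result holds for periodic boundary conditions.

We next check (a) and (b) for two further classes of models. In the affine
Gaudin models of ref.~\cite{DLMV}, the Lax matrix is a sum of currents with
poles at finite points, divided by a rational twist function which tends to a
non-zero constant at infinity. Its bracket is (\ref{maillet}), up to sign
conventions, with $R$ proportional to $C/(z-w)$ divided by the twist function at
$w$. After a rescaling of $z$, (a) and (b) hold with $S=0$. Theorem \ref{main}
therefore covers the Yang--Baxter and $\lambda$-deformations of the chiral
model, as well as the coupled models of that reference.

In a symmetric-space sigma model the field determines an involution $\sigma_x$
of $\mathfrak g$, which preserves the invariant form and satisfies
\[
\sigma_xJ_\nu(x)=-J_\nu(x),\qquad
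\partial_x\sigma_x={\rm ad}(J_1)\,\sigma_x .
\]
For the $O(N)$ sigma model with unit vector field $n$, it is conjugation by
$q=I-2nn^T$, and $J_1=\partial_xq\,q^{-1}$. Put
$C^\sigma(x)=(\sigma_x\otimes1)C$. The current algebra \cite{FLS} is
(\ref{curr}) at $\alpha=0$, with $C\delta'$ replaced by
$(C-C^\sigma(y))\delta'$ in the second line. The Lax matrix is again
(\ref{lax}). We claim that (b) holds with
\begin{equation}
\psi(z)=\frac{z^2}{z^2-1},\qquad
S_{12}(x;z,w)=-\frac{C^\sigma(x)}{w\,(zw-1)} .
\end{equation}
Only the terms in $C^\sigma$ need checking. With $P=(z^2-1)(w^2-1)$, the current
algebra gives for them $-\big(zC^\sigma(y)+wC^\sigma(x)\big)\delta'/P$.
Subtracting the $\delta'$ terms which $S$ contributes to (\ref{maillet}) leaves
\[
c\,\big(C^\sigma(y)-C^\sigma(x)\big)\,\delta'
=c\,[J_1\otimes I,C^\sigma]\,\delta,\qquad c=\frac{z-w}{(zw-1)P}.
\]
Because $[C^\sigma,I\otimes J_\nu]=[C^\sigma,J_\nu\otimes I]$, the $\delta$
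terms contributed by $S$ are
\[
\frac{\big[C^\sigma,\big(w(zJ_0+J_1)-z(wJ_0+J_1)\big)\otimes I\big]}
{(zw-1)P}\,\delta=c\,[J_1\otimes I,C^\sigma]\,\delta ,
\]
as required. Finally, $\partial_zS_{12}=C^\sigma/(zw-1)^2$ has the symmetry
demanded in (b). Thus (\ref{skl}) holds for these models with $u=z+1/z$. No
assumption on the boundary values of $\sigma_x$ is needed.

\section{On the Jacobi identity}

We return to the WZNW model. Consider a bracket of the form
\begin{equation}
\{T_1,T_2\}=r^+_{12}\,T_1T_2-T_1T_2\,r^-_{12},\qquad
r^\pm_{21}(w,z)=-r^\pm_{12}(z,w),
\label{gen}
\end{equation}
with field-independent $r^\pm$, and put ${\bf T}=T_1T_2T_3$. When (\ref{gen}) is
iterated, the terms containing both $r^+$ and $r^-$ cancel in the cyclic sum,
leaving
\begin{gather}
\{T_1,\{T_2,T_3\}\}+{\rm cyclic}={\bf T}\,Y(r^-)-Y(r^+)\,{\bf T},
\label{jac}\\
Y(r)=[r_{12},r_{23}]+[r_{23},r_{31}]+[r_{31},r_{12}].\nonumber
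\end{gather}
If $r=A\,C$ with scalar $A$, invariance of $C$ gives
\begin{equation}
Y(AC)=-(A_{12}A_{23}+A_{23}A_{31}+A_{31}A_{12})\,\Phi,\qquad
\Phi=[C_{12},C_{13}].
\label{YA}
\end{equation}
This vanishes for $A=1/(u(z)-u(w))$. So (\ref{skl}) and (\ref{cubic}) obey the
Jacobi identity, as they must, being canonical brackets of smooth functionals.

Let us compare with cutoffs which can be expanded in $\xi$, or equivalently in
$1/z$. Replace each $f_\nu(z)$ by a power series in $1/z$ without constant term,
whose coefficients are smooth compactly supported functions of $x$, and which
equals $f_\nu$ on an interval. The coefficients may even be linear maps of
$\mathfrak g$. Evaluate the bracket on currents supported in that interval.
There (\ref{G}) applies with constant $z$ and $w$. Outside it only the Schwinger
terms contribute, multiplied by $T_1T_2$ on the right or on the left. The result
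is (\ref{gen}) with
\begin{equation}
r^\pm=A^{\rm s}\,C+\rho^\pm,\qquad
A^{\rm s}(z,w)=\frac{\psi(z)+\psi(w)}{2(z-w)},
\label{class}
\end{equation}
where $\rho^\pm$ are skew-symmetric $\mathfrak g\otimes\mathfrak g$-valued power
series in $1/z$ and $1/w$, divisible by $1/(zw)$. We call any bracket
(\ref{gen}), (\ref{class}) with such $\rho^\pm$ a \emph{power-series
prescription}. In contrast with (\ref{skl}), this formula has been obtained only
for currents which vanish near the ends. The Schwinger terms do not preserve
that condition, and this is why iterating the formula can violate the Jacobi
identity.

Multiplying $L$ by a scalar bump function gives $\rho^\pm=0$, by (\ref{dprime}).
This is Maillet's bracket \cite{Ma}. By (\ref{cubicA}), its cubic form is
\begin{equation}
\pb{Q(\xi)}{Q(\mu)}=\frac{\psi_\xi+\psi_\mu}{2(\mu^{-1}-\xi^{-1})}\,
\big(I-Q(\xi)Q(\mu)\big)\circ\big(Q(\xi)-Q(\mu)\big),
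\end{equation}
where
\[
\psi_\xi=\frac{(1-4\alpha\xi)^2}{1-4\alpha\xi-4(1-\alpha^2)\xi^2}.
\]
At $\alpha=\pm1$ one has
$\frac12(\psi_\xi+\psi_\mu)=1-2\alpha(\xi+\mu)$. This reproduces the critical
ansatz of ref.~\cite{SZ} to all orders, up to an overall sign which is fixed by
$\pb{Q^{(0)}}{Q^{(0)}}=I\circ Q^{(0)}$. Its failure to satisfy the Jacobi
identity can be computed exactly. Write $\psi_i=\psi(z_i)$. In (\ref{YA}) we
have
\[
A^{\rm s}_{31}A^{\rm s}_{12}=
-\frac{\psi_1^2+(\psi_1\psi_2+\psi_2\psi_3+\psi_3\psi_1)}
{4(z_1-z_2)(z_1-z_3)},
\]
and the symmetric term in parentheses drops out of the cyclic sum. Therefore
\begin{equation}
Y(A^{\rm s}C)=\frac14\sum_{i=1}^3
\frac{\psi_i^2}{\prod_{j\ne i}(z_i-z_j)}\;\Phi .
\label{Ys}
\end{equation}
The sum is the second divided difference of $\psi^2$. Since $\psi^2$ is not a
linear function, it is non-zero for every $\alpha$, including $\alpha=0$. The
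question is whether the boundary terms $\rho^\pm$ can cancel it.

\begin{theorem}\label{nogo}
A power-series prescription obeying the Jacobi identity exists if and only if
$\alpha=0$.
\end{theorem}

\noindent{\it Proof.} For $\alpha=0$ we have $u=z+1/z$, and
\[
\frac1{u(z)-u(w)}-A^{\rm s}=\frac1{z-w}\Big[\frac1{1-(zw)^{-1}}
-\frac1{2(1-z^{-2})}-\frac1{2(1-w^{-2})}\Big].
\]
The square bracket vanishes at $z=w$. The difference is thus a power series
divisible by $1/(zw)$, and (\ref{skl}) is itself a prescription of the required
kind.

Conversely, suppose that (\ref{jac}) vanishes for all currents. Vanishing
currents give ${\bf T}=I$, so that $Y(r^+)=Y(r^-)$ and hence
$[Y(r^+),{\bf T}]=0$. Expand in total degree in $\zeta_i=1/z_i$. We have
$\rho^+_{12}=\zeta_1\zeta_2\,\theta_{12}+\cdots$ with a constant antisymmetric
tensor $\theta$. Also $\psi^2=1+4\alpha/z+\cdots$, so (\ref{Ys}) begins with
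$\alpha\,\zeta_1\zeta_2\zeta_3\Phi$. The only other terms of degree at most
three in $Y(r^+)$ are
\[
\Big[\frac{C_{12}}{z_1-z_2},\;
\zeta_3(\zeta_1\theta_{13}+\zeta_2\theta_{23})\Big]
=-\zeta_1\zeta_2\zeta_3\,[C_{12},\theta_{13}]
\]
and its cyclic permutations, where we used
$[C_{12},\theta_{13}+\theta_{23}]=0$. Thus
\begin{equation}
Y(r^+)=\zeta_1\zeta_2\zeta_3\,E+\cdots,\qquad
E=\alpha\,\Phi-\sum_{\rm cyclic}[C_{12},\theta_{13}] .
\end{equation}
Now ${\bf T}=I-\sum_i\zeta_iQ^{(0)}_i+\cdots$, and $Q^{(0)}$ can be any element
of $\mathfrak g$. The terms of degree four in $[Y(r^+),{\bf T}]=0$ say that $E$
commutes with $\mathfrak g$ in each factor. As $\mathfrak g$ has no center,
$E=0$.

Apply to $E$ the cyclically invariant form
$\omega(X\otimes X'\otimes X'')=\langle[X,X'],X''\rangle$. In $so(N)$ one has
$\sum_c[e_c,[e^c,X]]=2(N-2)X$. For any tensor
$\eta=\sum\eta^{ab}e_a\otimes e_b$ this gives
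\[
\omega\big([C_{12},\eta_{13}]\big)=-2(N-2)\sum\eta^{ab}\langle e_a,e_b\rangle .
\]
The sum is zero for $\eta=\theta$ and equals $\dim\mathfrak g$ for $\eta=C$.
Hence $0=\omega(E)=-2\alpha(N-2)\dim\mathfrak g$, and $\alpha=0$.
\hfill$\Box$

\medskip
The obstruction is $\alpha$ times the class of $\Phi$ in $H^3(\mathfrak g)$,
which is the class of the Wess--Zumino form itself. Theorem \ref{nogo} has an
algebraic counterpart in the normal forms of formal $r$-matrices over power
series \cite{MSZ,AMSZ}. It does not conflict with
refs.~\cite{ISST,BFGT}, which concern relations among the two lowest charges and
not a bracket of the form (\ref{gen}) for the generating function.

Once expansions at infinity are given up, the algebra is unique in the following
sense. Suppose that $\{T_1,T_2\}=A\,[C,T_1T_2]$ obeys the Jacobi identity, where
$A$ is antisymmetric and $A-A^{\rm s}$ is holomorphic on $\Pi\times\Pi$. The
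expansion of ${\bf T}$ above shows that $[\Phi,{\bf T}]$ does not vanish
identically. By analyticity (\ref{YA}) must then be zero, that is,
$A_{12}^{-1}+A_{23}^{-1}+A_{31}^{-1}=0$. As observed in ref.~\cite{SZ}, this
forces $1/A=h(z)-h(w)$ for some function $h$. The pole $\psi(z)/(z-w)$ of $A$
now gives $h'=1/\psi$. Therefore $h=u$ up to a constant, and we are back at
(\ref{skl}).

\section{Final remarks}

The generating function of the non-local charges of the WZNW model obeys a
Yangian algebra at every coupling, provided that it is cut off along the flow
(\ref{flow}) and that the algebra is written in the variable (\ref{u}). For
$\alpha\ne0$, equation (\ref{cubic}) is a relation between analytic functions on
a domain which has $\xi=0$ on its boundary. It does not expand into brackets of
the individual $Q^{(n)}$, and Theorem \ref{nogo} shows that no prescription of
the form (\ref{gen}), (\ref{class}) can provide consistent ones.

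The result also settles a question raised at the end of ref.~\cite{SZ}, namely
whether the transformations generated through a Lie--Poisson action close on a
Lie algebra. The usual argument for such actions \cite{BB} can now be applied,
because the Jacobi identity is available. For a smeared current $F$, define
$\delta_iF=T_i^{-1}\{T_i,F\}$ with $T_i=T_\kappa(z_i)$, and let
$\Delta=\delta_1F+\delta_2F$. The Leibniz rule and the Jacobi identity give
\[
[\delta_1,\delta_2]F=(T_1T_2)^{-1}
\big(\{\{T_1,T_2\},F\}-\{T_1,T_2\}\,\Delta\big).
\]
Inserting (\ref{skl}) and $\{T_1T_2,F\}=T_1T_2\,\Delta$, we obtain
\begin{equation}
[\delta_1,\delta_2]=\frac{[\,C,\;\delta_1+\delta_2\,]}{u(z_1)-u(z_2)} .
\end{equation}
These are the relations of a loop algebra in the variable $u$, with
field-independent structure constants.

Our analysis is classical, and we have not computed the brackets between the
left and right sectors. At finite cutoff, $T_\kappa$ is guaranteed to be
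conserved only while the currents stay inside the plateau; exact conservation is
recovered in the limit, whereas the algebra is exact throughout. The lattice
relations of section 5 have the form from which the quantum inverse scattering
method starts. Finding the representations which should be attached to the cells
in the quantum theory remains an open problem.

\end{document}
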